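\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{partition}}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\uphp}{\upharpoonright}
\newcommand{\ov}{\overline}

\begin{document}

\begin{frontmatter}

\title{NIP and ordered graph-indiscernibles from Ramsey's theorem alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scow proved that a theory is NIP exactly when its indiscernibles indexed by weakly saturated ordered graphs are all indiscernible sequences. Her proof, and the later ones known to us, obtain the necessary indiscernibles from the Ne\v{s}et\v{r}il--R\"{o}dl theorem. We give a short proof that uses only compactness and the classical Ramsey theorem. The main step codes the vertices of a graph by finite sets of integers, in such a way that the relative order of the elements in any family of codes depends only on the corresponding vertices and the edges among them. Two uses of Ramsey's theorem then give the required partition property of ordered graphs.
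\end{abstract}

\end{frontmatter}

\section{Introduction}

Shelah \cite{sh78} showed that stability can be read off from indiscernible sequences: the stable theories are those in which an infinite indiscernible sequence never sees the order of its indices. Scow \cite{sc12} found the counterpart for NIP. Here the indices form an ordered graph, and the NIP theories are those in which an indiscernible never sees the edges. The purpose of this paper is to give a simpler proof of her theorem.

Call an ordered graph \emph{weakly saturated} if it contains a copy of every finite ordered graph. A family of tuples indexed by an ordered graph is an \emph{ordered graph-indiscernible} if the type of each finite subfamily is determined by the order and the edges on its indices. In Section \ref{nip} we prove:

\begin{thmA}[Scow]
A theory $T$ is NIP if and only if, for every weakly saturated ordered graph $I$, every $I$-indexed indiscernible in a model of $T$ is an indiscernible sequence.
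\end{thmA}

The difficulty is to produce, from the independence property, an indiscernible that does see the edges. In \cite{sc12} this is done by combining three results: the theorem of Ne\v{s}et\v{r}il and R\"{o}dl \cite{nr77} and of Abramson and Harrington \cite{ah78} that finite ordered graphs form a Ramsey class, a general passage from Ramsey classes to the modeling property, and a lemma of Laskowski and Shelah \cite{ls03} on coding graphs by a symmetric formula. Chernikov, Palac\'{\i}n and Takeuchi \cite{cpt19} shortened the model-theoretic part and extended the result to $n$-dependence, but they too quote the Ne\v{s}et\v{r}il--R\"{o}dl theorem. The standard proofs of that theorem either run the partite construction on top of the Hales--Jewett theorem, or reduce it to the Graham--Rothschild theorem, as in \cite[Theorem 12.13]{pr13} and \cite{ma18}. See \cite{hk25} for a survey.

We use none of these results. Let $\Gamma$ be the graph of nonempty finite subsets of $\omega$, ordered lexicographically, in which distinct sets are adjacent when they intersect. In Section \ref{ramsey} we derive the following directly from Ramsey's theorem.

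\begin{thmB}
Color the finite subsets of $\Gamma$ with finitely many colors. Then every finite ordered graph has a copy in $\Gamma$ within which isomorphic subgraphs have the same color.
\end{thmB}

This is a form of the Ne\v{s}et\v{r}il--R\"{o}dl theorem for graphs, so the combinatorial difficulty is dealt with inside the paper. The idea is to code all graphs on a large vertex set in $\Gamma$ at once. A first use of Ramsey's theorem makes the color of a set of vertices independent of the edges that leave it. A second makes it independent of where the vertices lie. There is no amalgamation, no parameter word, and no induction beyond repeating Ramsey's theorem.

Several ingredients come from earlier work. The intersection graph is also the host graph in Ma\v{s}ulovi\'{c}'s version \cite{ma18} of the Graham--Rothschild argument. Our coding, in which a vertex selects one of two points for each other vertex, is essentially the one used to extend partial automorphisms by Herwig and Lascar \cite{hl00} and in the valuation graphs of \cite{ehkn20}; both are described in \cite[Section 2]{bchk23}. Making a coloring insensitive to a choice between two points is the idea of Shelah's proof of the Hales--Jewett theorem \cite{sh88}. Reducing a coloring to a coloring of positions is the outline of the partite construction. Our contribution is the observation that, with this coding, Ramsey's theorem performs the whole reduction. We have not seen this argument elsewhere. The compactness step in Lemma \ref{ip} is standard (compare \cite[Section 4.2]{cpt19}), and Lemma \ref{collapse} is Scow's argument of changing one edge at a time, with the passage to the random ordered graph removed.

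\subsection{Conventions}

We write $[n]$ for $\{1,\dots,n\}$. Graphs are symmetric and have no loops. An \emph{ordered graph} is a graph with a linear order on its vertices, viewed as a structure in the language $\{<,R\}$. Subgraphs are induced, and embeddings and isomorphisms preserve the order. A graph on $[n]$ carries the usual order, and $G\uphp S$ is the subgraph of $G$ on $S$. The theory $T$ is an arbitrary first-order theory. Single letters may denote finite tuples of variables or of elements.

\medskip

Section \ref{indisc} contains the definitions, Section \ref{ramsey} the proof of Theorem \ref{partition}, and Section \ref{nip} the proof of Theorem \ref{main}.

\section{Generalized indiscernibles}\label{indisc}

We follow \cite{sc12}, including the requirement that distinct indices carry distinct tuples.

\begin{dfn}
Let $I$ be an ordered graph, and let $(c_i : i\in I)$ be distinct tuples of one finite length in a structure $M$. For $\ov{i}=(i_1,\dots,i_n)$, write $c_{\ov{i}}$ for $(c_{i_1},\dots,c_{i_n})$.
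\begin{enumerate}
\item The family is an \emph{$I$-indexed indiscernible} if $c_{\ov{i}}$ and $c_{\ov{j}}$ have the same type in $M$ whenever $\ov{i}$ and $\ov{j}$ are increasing tuples that enumerate isomorphic subgraphs of $I$.
\item It is an \emph{indiscernible sequence} if $c_{\ov{i}}$ and $c_{\ov{j}}$ have the same type in $M$ whenever $\ov{i}$ and $\ov{j}$ are increasing tuples of the same length.
\end{enumerate}
\end{dfn}

Every tuple from $I$ is obtained from an increasing one by permuting and repeating entries. So (1) is equivalent to the usual condition that the quantifier-free type of $\ov{i}$ determines the type of $c_{\ov{i}}$.

\begin{dfn}
An ordered graph $I$ is \emph{(quantifier-free) weakly saturated} if every finite ordered graph embeds in $I$.
\end{dfn}

\section{Ramsey's theorem and ordered graphs}\label{ramsey}

The only combinatorial result we quote is the following.

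\begin{fact}[Ramsey \cite{ra30}]\label{fact}\
\begin{enumerate}
\item If the $d$-element subsets of an infinite set are colored with finitely many colors, then there is an infinite subset whose $d$-element subsets all have the same color.
\item For all $m$ and $t$ there is $N$ with the following property. If, for each $k\le m$, the $k$-element subsets of $[N]$ are colored with $t$ colors, then there is an $m$-element set $P\subseteq[N]$ in which subsets of the same size have the same color.
\end{enumerate}
\end{fact}

Part (2) is the usual finite theorem, applied to $k=1,\dots,m$ in turn.

\begin{dfn}
The ordered graph $\Gamma$ has as vertices the nonempty finite subsets of $\omega$. Distinct vertices $u,v$ are adjacent if $u\cap v\ne\emptyset$. The order compares increasing enumerations lexicographically; we use only that $\min u<\min v$ implies $u<v$.

Tuples $(u_1,\dots,u_k)$ and $(v_1,\dots,v_k)$ from $\Gamma$ are \emph{similar} if there is an increasing bijection from $\bigcup_i u_i$ to $\bigcup_i v_i$ that carries each $u_i$ onto $v_i$.
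\end{dfn}

\begin{lem}\label{similar}
Let $\chi$ color the finite subsets of $\Gamma$ with finitely many colors, and let $N\geq 1$. There is an infinite $H\subseteq\omega$ such that
\[
\chi(\{u_1,\dots,u_k\})=\chi(\{v_1,\dots,v_k\})
\]
whenever $k\le N$ and $(u_1,\dots,u_k)$, $(v_1,\dots,v_k)$ are similar tuples of $N$-element subsets of $H$.
\end{lem}

\begin{proof}
The tuples of at most $N$ sets of size $N$ fall into finitely many similarity classes. Within one class all unions have the same size $d$, and each $d$-element subset of $\omega$ is the union of exactly one tuple of the class. Thus, for each class, $\chi$ induces a coloring of the $d$-element subsets of $\omega$. Apply Fact \ref{fact}(1) to these colorings one after another.
\end{proof}

The next lemma is the coding. Each pair of vertices is given two neighboring points. Both ends of an edge take the first point, while the ends of a non-edge take different points. If only one end is in view, similarity cannot detect which point it took.

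\begin{lem}\label{coding}
Let $N\ge1$ and let $H\subseteq\omega$ be infinite. To each graph $G$ on $[N]$ one can assign an embedding $e_G:G\to\Gamma$, whose values are $N$-element subsets of $H$, so that for all $G$, $G'$ and $S\subseteq[N]$,
\[
G\uphp S=G'\uphp S\ \Longrightarrow\ (e_G(s))_{s\in S}\text{ and }(e_{G'}(s))_{s\in S}\text{ are similar.}
\]
\end{lem}

\begin{proof}
For $1\le i\le j\le N$ choose a \emph{block} $\{p_{ij}<q_{ij}\}\subseteq H$. Place the blocks one after another, in the lexicographic order of their labels $(i,j)$. Define
\[
\begin{split}
e_G(s)=\{p_{sj}: s\le j\le N\}&\cup\{p_{is}: i<s,\ G\vDash R(i,s)\}\\
&\cup\{q_{is}: i<s,\ G\vDash\neg R(i,s)\}.
\end{split}
\]
So $e_G(s)$ consists of one point from each of the $N$ blocks whose label contains $s$. For $i<j$, the only block that meets both $e_G(i)$ and $e_G(j)$ is the block $(i,j)$, and they take the same point of it exactly when $G\vDash R(i,j)$. The least element of $e_G(s)$ lies in the block $(1,s)$, so it increases with $s$. Hence $e_G$ is an embedding.

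Suppose $G\uphp S=G'\uphp S$, and put $U=\bigcup_{s\in S}e_G(s)$ and $U'=\bigcup_{s\in S}e_{G'}(s)$. We define a bijection $U\to U'$ on each block $(i,j)$ separately.
\begin{itemize}
\item If $i,j\in S$, then $e_G(s)$ and $e_{G'}(s)$ agree on this block for every $s\in S$. Use the identity.
\item If just one of $i,j$ is in $S$, call it $s$. Then $U$ has a single point in the block, which belongs to $e_G(s)$ and to no other set of the tuple. The same holds for $U'$ and $e_{G'}(s)$. Send the one point to the other.
\item If $i,j\notin S$, then $U$ and $U'$ both miss the block.
\end{itemize}
This bijection preserves each block and is increasing on it, so it is increasing. It carries $e_G(s)$ onto $e_{G'}(s)$ for every $s\in S$.
\end{proof}

\begin{thm}\label{partition}
Let $\chi$ color the finite subsets of $\Gamma$ with finitely many colors. Every finite ordered graph $B$ has a copy $B'\subseteq\Gamma$ such that isomorphic subgraphs of $B'$ have the same color.
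\end{thm}

\begin{proof}
Let $r$ be the number of colors and $m=|B|$. Take $N$ from Fact \ref{fact}(2) for $m$ and $t=r^{2^{m^2}}$. Then take $H$ from Lemma \ref{similar}, and the embeddings $e_G$ from Lemma \ref{coding}. By these two lemmas, for $S\subseteq[N]$ the color of $e_G[S]=\{e_G(s):s\in S\}$ depends only on $S$ and $G\uphp S$.

Hence, for each $S\subseteq[N]$ of size $k\le m$, we may define a function $F_S$ on the set of graphs on $[k]$ by
\[
F_S(A)=\chi(e_G[S]),\quad\text{where $G$ is any graph on $[N]$ with }G\uphp S\cong A.
\]
There are at most $2^{m^2}$ graphs on $[k]$, so for each $k$ there are at most $t$ possibilities for $F_S$. By the choice of $N$, there is an $m$-element set $P\subseteq[N]$ such that $F_S=F_{S'}$ for all $S,S'\subseteq P$ of the same size.

Now choose a graph $G$ on $[N]$ with $G\uphp P\cong B$, and let $B'=e_G[P]$. If $S,S'\subseteq P$ and $G\uphp S\cong G\uphp S'\cong A$, then
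\[
\chi(e_G[S])=F_S(A)=F_{S'}(A)=\chi(e_G[S']).\qedhere
\]
\end{proof}

\begin{rmk}
Although we do not need it, the usual statement that finite ordered graphs form a Ramsey class follows. Suppose every finite subgraph of $\Gamma$ had an $r$-coloring of its copies of $A$ with no monochromatic copy of $B$. By compactness $\Gamma$ would have one too, contrary to Theorem \ref{partition}. We make no claim about the versions of the Ne\v{s}et\v{r}il--R\"{o}dl theorem for hypergraphs or with forbidden cliques.
\end{rmk}

\section{Characterizing NIP}\label{nip}

\begin{dfn}
A formula $\varphi(x;y)$ has the \emph{independence property} in $T$ if, for every $m$, some model of $T$ contains tuples $a_t$ ($t\in[m]$) and $b_w$ ($w\subseteq[m]$) such that $\varphi(b_w;a_t)$ holds exactly when $t\in w$. The theory $T$ is \emph{NIP} if no formula has this property.
\end{dfn}

We treat the two directions of the theorem in separate lemmas.

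\begin{lem}[$\Leftarrow$]\label{ip}
Let $I$ be a weakly saturated ordered graph. If $T$ is not NIP, then some model of $T$ contains an $I$-indexed indiscernible that is not an indiscernible sequence.
\end{lem}

\begin{proof}
Let $\varphi(x;y)$ have the independence property. By compactness, there are $M\vDash T$ and tuples $a_u,b_u$ ($u\in\Gamma$) in $M$ such that
\[
M\vDash\varphi(b_u;a_v)\iff u\cap v\ne\emptyset .
\]
Indeed, finitely many of these conditions mention only finitely many $a_v$, and on these the independence property realizes every pattern. Put $c_u=(b_u,a_u)$. The $c_u$ are distinct, since $\varphi(b_u;a_{\{n\}})$ holds exactly when $n\in u$.

Take new tuples of constants $z_i=(x_i,y_i)$ for $i\in I$. Let $\Sigma$ consist of $T$ and the following sentences:
\begin{enumerate}
\item[(a)] $z_i\ne z_j$, for $i<j$;
\item[(b)] $\varphi(x_i;y_j)$ for adjacent $i<j$, and $\neg\varphi(x_i;y_j)$ for non-adjacent $i<j$;
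\item[(c)] $\theta(z_{\ov{i}})\leftrightarrow\theta(z_{\ov{j}})$, for all increasing tuples $\ov{i},\ov{j}$ that enumerate isomorphic subgraphs of $I$, and all formulas $\theta$ of the appropriate arity in the language of $T$.
\end{enumerate}
A finite part of $\Sigma$ mentions only indices from a finite $B\subseteq I$, and in (c) only formulas $\theta$ from a finite set $\Delta$. Color each finite set $\{u_1<\dots<u_k\}\subseteq\Gamma$ by the set of those $\theta\in\Delta$ of the appropriate arity for which $M\vDash\theta(c_{u_1},\dots,c_{u_k})$. Let $e:B\to\Gamma$ be an embedding onto the copy given by Theorem \ref{partition}, and interpret $z_i$ as $c_{e(i)}$ for $i\in B$. The instances of (a) and (b) hold because $e$ is an embedding. The instances of (c) hold because isomorphic subgraphs of $e[B]$ have the same color.

So $\Sigma$ has a model. There the $z_i$ form an $I$-indexed indiscernible, by (a) and (c). Since $I$ has both an edge and a non-edge, (b) shows that they do not form an indiscernible sequence.
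\end{proof}

\begin{lem}[$\Rightarrow$]\label{collapse}
Let $I$ be a weakly saturated ordered graph, and let $(c_i:i\in I)$ be an $I$-indexed indiscernible in $M\vDash T$. If it is not an indiscernible sequence, then $T$ is not NIP.
\end{lem}

\begin{proof}
Choose a formula $\theta(z_1,\dots,z_n)$ that holds of $c_{\ov{i}}$ for some increasing $\ov{i}$ but not for all. Every graph $A$ on $[n]$ has a copy in $I$, and by indiscernibility $\theta(c_{\ov{i}})$ has the same truth value for all increasing $\ov{i}$ that enumerate a copy of $A$. Call this the \emph{value} of $A$. Both values occur, and any graph on $[n]$ can be turned into any other by adding or deleting one edge at a time. So there are graphs $A^+$ and $A^-$ with different values, where $A^-$ is $A^+$ with a single edge $\{k,l\}$ deleted. Negating $\theta$ if necessary, assume that the value of $A^+$ is true.

Fix $m$. Form a finite ordered graph $D$ from $A^-$ by replacing the vertex $k$ with an interval of vertices $k_w$ ($w\subseteq[m]$), and the vertex $l$ with an interval of vertices $l_t$ ($t\in[m]$). Each $k_w$ has the same neighbors in $[n]\setminus\{k,l\}$ as $k$, and each $l_t$ the same as $l$. Join $k_w$ to $l_t$ exactly when $t\in w$, and add no other edges. By weak saturation we may assume $D\subseteq I$.

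The set $([n]\setminus\{k,l\})\cup\{k_w,l_t\}$ is a copy of $A^+$ if $t\in w$, and of $A^-$ if $t\notin w$. Write $\theta$ as $\theta(z_k;z_l,\ov{z})$, where $\ov{z}$ lists the remaining variables, and let $\ov{c}$ list the corresponding tuples $c_s$, $s\in[n]\setminus\{k,l\}$. Then
\[
M\vDash\theta(c_{k_w};c_{l_t},\ov{c})\iff t\in w .
\]
As $m$ was arbitrary, $\theta(z_k;z_l,\ov{z})$ has the independence property.
\end{proof}

\begin{thm}[Scow]\label{main}
A theory $T$ is NIP if and only if, for every weakly saturated ordered graph $I$, every $I$-indexed indiscernible in a model of $T$ is an indiscernible sequence.
\end{thm}

\begin{proof}
Lemma \ref{collapse} gives the implication from left to right. For the converse, apply Lemma \ref{ip} to any weakly saturated $I$. For instance, $I=\Gamma$ will do, by Lemma \ref{coding}.
\end{proof}

\end{document}
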